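\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\CC}{\mathcal C}
\newcommand{\GG}{\mathcal G}
\newcommand{\q}{\mathfrak q}
\newcommand{\el}{\mathfrak l}
\newcommand{\N}{\mathrm N}
\newcommand{\Sb}{\overline S}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
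\newtheorem{example}[equation]{Example}

\begin{document}

\title[A refined class number formula and generators of $K_3$]
{A refined class number formula at $-1$\\ and geometric generators of $K_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An arithmetic hyperbolic $3$-orbifold over an imaginary quadratic field $k$
gives an element of $K_3(k)$ whose index is, up to elementary factors, the
order of $K_2(\OO_k)$. We remove this index geometrically, modulo prime
powers. For every number field with a complex place, and all but finitely
many primes $p$, we use Bruhat--Tits trees to deform the fundamental class
modulo $p^n$ along characters of local multiplicative groups. We prove an
exact determinant formula for the \'etale Chern classes of the resulting
cycles. It is an analogue at $-1$ of the refined class number formulas of
Gross and Darmon, and it requires no Euler system. For imaginary abelian
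fields it follows that these cycles give generators of $K_3$ modulo $p^n$
and of the $p$-part of the tame kernel.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The general context}
Let $F$ be a number field with $r\ge1$ complex places. By work of Borel
\cite{Bo74,Bo77}, the group $K_3(F)$ has rank $r$, and the leading
coefficient $\zeta_F^*(-1)$ is a rational multiple of the regulator
$R_2(F)$. Lichtenbaum's conjecture predicts that, up to sign and a power
of $2$,
\begin{equation}\label{lich}
 \zeta_F^*(-1)=\frac{|K_2(\OO_F)|}{|K_3(F)_{\rm tor}|}\,R_2(F).
\end{equation}
This holds if $F$ is abelian over $\Q$; see \cite{BG,HK} and
\cite[\S2.1]{BJGRY}.

Hyperbolic $3$-manifolds are a natural source of elements of $K_3$
\cite{NY}. For an imaginary quadratic field $k$, Burns, de Jeu, Gangl, Rahm
and Yasaki \cite{BJGRY} construct such an element from a tessellation of
hyperbolic space, and show that it has index $|K_2(\OO_k)|$ modulo torsion.
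They then find generators by computer search, one field at a time. This
leaves two questions. Does the geometry contain a generator? And how does
it see the group $K_2(\OO_k)$, which enters their argument only through
\eqref{lich}?

For the value at $0$ there is a model for an answer. The refined class
number formulas of Gross \cite{Gr} and Darmon \cite{Da} involve regulators
in which valuations and logarithms are replaced by characters of the groups
$F_\q^\times$. Such regulators are expected to give the Kolyvagin
derivatives of Stark elements. However, Stark elements at archimedean
places have been constructed only over special base fields (see
\cite{RW,Zh} for recent progress).

In this article we show that at $-1$ the derivative classes can be
constructed directly, over any $F$ as above, from the topology of arithmetic
groups. This answers both questions modulo $p^n$, for all but finitely many
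primes $p$.

\subsection{The main results}
We call an odd prime $p$ \emph{admissible} if $[F(\mu_p):F]\ge4$ and no
completion of $F$ above $p$ contains $\mu_p$. Every prime $p\ge5$ that is
unramified in $F$ is admissible. If $F$ is imaginary quadratic then every
$p\ge5$ is admissible, except for $p=7$ when $F=\Q(\sqrt{-7})$.

In \S\ref{construction} we fix a compact arithmetic quotient of
$(\mathbb H^3)^r$. Let $Q$ be a finite set of primes of norm $1$ modulo
$p^n$, and let $\chi=(\chi_\q)_{\q\in Q}$ be a family of homomorphisms
$F_\q^\times\to\Z/p^n$. We construct a \emph{derived fundamental class}
$[Q,\chi]$, of degree $3r$, in the homology modulo $p^n$ of the
corresponding $Q$-arithmetic groups. If each $\chi_\q$ is the valuation
then this is the usual fundamental class.

Our main result, Theorem~\ref{main}, computes the \'etale Chern numbers of
all these classes. Each is an explicit determinant multiplied by a single
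rational number $u$. Up to a $p$-adic unit, $u$ is the quotient of the two
sides of \eqref{lich}. The proof is given in \S\ref{proofs}. It does not
use \eqref{lich}, and it shows along the way that $u$ is $p$-integral.

In \S\ref{generators} we determine the group that the derived classes
generate. In the setting of \cite{BJGRY} the outcome is as follows.

\begin{theorem}\label{intro}
Let $k$ be an imaginary quadratic field, $p$ an admissible prime and
$n\ge1$. Set $s=\dim_{\F_p}K_2(\OO_k)/p$. Then there is a derived
fundamental class $[Q,\chi]$ with $|Q|=s$ whose Chern class is a generator
of $K_3(k)/p^n$. No class with $|Q|<s$ has this property.
\end{theorem}

For example, $K_2(\OO_k)$ has order $233$ for $k=\Q(\sqrt{-4547})$
\cite{BJGRY}. The fundamental class then vanishes in $K_3(k)/233$, and one
auxiliary prime turns it into a generator.

The results have three limitations. The generators are obtained modulo
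$p^n$ and not integrally. The auxiliary primes come from Chebotarev's
theorem, and we give no bound for them. Finally, we do not prove here that
$u$ is a unit when $F$ is non-abelian. For such $F$ we show that the
derived classes give generators if and only if the $p$-part of
\eqref{lich} holds.

Several ingredients come from earlier work. Spie\ss\ \cite{Sp} attaches
cohomology classes of $\mathrm{PGL}_2(F_\q)$ to characters of
$F_\q^\times$, and Dasgupta and Spie\ss\ \cite{DS} pair similar classes
with fundamental classes of $S$-unit groups. Calegari and Venkatesh
\cite{CV} relate $K_2(\OO_F)$ to the homology of $S$-arithmetic groups.
Venkatesh \cite{Ve} uses \'etale Chern classes at primes of norm $1$ modulo
$p^n$ to study derived Hecke operators on the trivial representation. The
determinants in \S\ref{statement} are those of the theory of Stark systems
\cite{MR16,BSS}, and the argument of \S\ref{rigidity} adapts that of Mazur,
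Rubin and Howard \cite{MR04}. The new ingredients are the classes
$[Q,\chi]$ and the local relation in Proposition~\ref{local}.

\subsection{Notations and conventions}
Throughout, $F$ is a number field with $r_1$ real and $r\ge1$ complex
places and discriminant $D_F$. We normalise $R_2(F)$ as in
\cite[\S2.1]{BJGRY}. We fix an admissible prime $p$ and set $R=\Z/p^n$.
For an $R$-module $M$ we write $M^*=\Hom(M,R)$. The ring $R$ is
self-injective, so linear forms extend from submodules, finite free
submodules are direct summands, and $M^{**}=M$ if $M$ is finite.

We write $\PP$ for the set of primes $\q$ of $F$ with
$\N\q\equiv1\bmod p^n$. For a finite subset $Q$ of $\PP$ we set
\[
 H_Q=H^1(\OO_F[1/pQ],R(2)),\qquad H=\bigcup_QH_Q\subset H^1(F,R(2)).
\]
For each $\q$ in $\PP$ we fix a generator of $\mu_{p^n}(F_\q)$, compatibly
as $n$ varies. Kummer theory then identifies $H^1(F_\q,R(2))$ with
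$F_\q^\times/p^n\cong R^2$. A homomorphism $\chi_\q:F_\q^\times\to R$ thus
gives a linear form $\chi_\q^\flat=\chi_\q\circ\loc_\q$ on $H$. The form
$\ord_\q^\flat$ is the residue at $\q$.

By Tate \cite{Ta}, Levine \cite{Le} and Merkurjev--Suslin \cite{MS}, the
\'etale Chern classes give isomorphisms
\begin{equation}\label{chern}
\begin{aligned}
 K_3(F)\otimes\Z_p&\cong H^1(\OO_F[1/p],\Z_p(2)),\\
 K_2(\OO_F)\otimes\Z_p&\cong H^2(\OO_F[1/p],\Z_p(2)).
\end{aligned}
\end{equation}
The first group is free of rank $r$ because $p$ is admissible. The second
is finite; we write $p^a$ for its order and $s$ for its minimal number of
generators. We fix a basis $\xi_1,\dots,\xi_r$ of $K_3(F)$ modulo torsion,
with dual basis $e_1,\dots,e_r$, and regard $K_3(F)/p^n$ as a submodule of
$H_\emptyset$.

\section{Derived fundamental classes}\label{construction}

\subsection{An arithmetic orbifold and its volume}
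Let $B$ be a quaternion division algebra over $F$ that ramifies at all real
places, and such that the set $\Sigma$ of finite ramified places contains
no prime of norm $1$ modulo $p$. Such algebras exist because
$\mu_p\not\subset F$. Set $G=\mathrm{PGL}_1(B)$, and let $V$ be the
representation of $G$ on the elements of trace zero. Fix a maximal order
$\mathcal A$ of $B$, and let $K\subset G(\mathbb A_f)$ be the image of
$\widehat{\mathcal A}^\times$.

For $\q$ in $\PP$ the group $G_\q=G(F_\q)\cong\mathrm{PGL}_2(F_\q)$ acts on
its tree $\TT_\q$, whose vertex set is $G_\q/K_\q$. For a finite subset $Q$
of $\PP$ we set
\[
 Z_Q=\prod_{\q\in Q}\TT_\q\times(\mathbb H^3)^r\times G(\mathbb A_f^Q)/K^Q,
\]
where the superscript omits the places in $Q$. The group $G(F)$ acts on
$Z_Q$ properly, and cocompactly because $G$ is anisotropic. An element of
order $p$ would have trace $1+\zeta_p+\zeta_p^{-1}$ on $V$, and this number
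is not in $F$. So all stabilisers have order prime to $p$.

The last factor of $Z_Q$ has finitely many orbits. We write $\Gamma_Q$ for
the collection of stabilisers of a set of orbit representatives, and take
its (co)homology to be the direct sum of theirs. Thus
$H^*(\Gamma_Q,M)=H^*_{G(F)}(Z_Q,M)$ for every $G(F)$-module $M$. The groups
$H_i(\Gamma_Q,R)$ and $H^i(\Gamma_Q,R)$ are finite and dual to each other.

The quotient $Y=G(F)\backslash Z_\emptyset$ is a closed oriented orbifold
of dimension $3r$. The Hurewicz map $K_3(F)\to H_3(\mathrm{SL}(F),\Z)$
becomes an isomorphism after inverting $2$, so $V$ induces a map
$h:H_3(\Gamma_\emptyset,\Z)\to K_3(F)[1/2]$. We set
\begin{equation}\label{defu}
 m=\int_Y(e_1\circ h)\cup\dots\cup(e_r\circ h)\in\Z_{(p)},
 \qquad u=m/p^a .
\end{equation}

\begin{lemma}\label{volume}
Up to sign and a power of $2$, one has
\[
 m\,R_2(F)=\zeta_F^*(-1)\prod_{v\in\Sigma}(\N v-1).
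\]
In particular, the $p$-part of \eqref{lich} holds if and only if $u$ is a
$p$-adic unit.
\end{lemma}

\begin{proof}
We write $\sim$ for equality up to sign and a power of $2$. At each complex
place, Beilinson's regulator divided by $2\pi i$ pulls back under $h$ to a
class $\sim\pi^{-1}$ times that of the hyperbolic volume form (see
\cite{Du,Bu}). Taking the product over the complex places gives
$mR_2(F)\sim\pi^{-r}\vol(Y)$.

By strong approximation, the components of $Y$ correspond to the cosets of
an open normal subgroup of $2$-power index in $G(\mathbb A)$. They
therefore have equal volumes. The reduced norm shows that
$\mathcal A^1/\{\pm1\}$ has $2$-power index in $G(F)\cap K$. Hence Borel's
volume formula \cite[\S7]{Bo81} gives
\[
 \vol(Y)\sim\pi^{-2r_1-2r}|D_F|^{3/2}\zeta_F(2)\prod_{v\in\Sigma}(\N v-1).
\]
The first claim follows, as the functional equation gives
$\zeta_F^*(-1)\sim\pi^{-2r_1-3r}|D_F|^{3/2}\zeta_F(2)$. The second follows
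because $|K_3(F)_{\rm tor}|$ and each $\N v-1$ are prime to $p$.
\end{proof}

\subsection{A cycle on the tree}\label{tree}
Fix $\q$ in $\PP$. Let $\CC_\q$ be the ring of locally constant $R$-valued
functions on $\mathbb P^1(F_\q)$, which is the set of ends of $\TT_\q$. For
an oriented edge $e$, let $U(e)$ be the set of ends towards which $e$
points. Let $b(e)\in\CC_\q$ be the function equal to $1$ on $U(e)$ and to
$-1$ elsewhere. Reversing $e$ changes the sign of $b(e)$, so $b$ is a
$G_\q$-invariant $1$-cocycle on $\TT_\q$ with values in $\CC_\q$.

The congruence $\N\q\equiv1\bmod p^n$ has two consequences. First, the sum
of $b(e)$ over the edges leaving a vertex is $1-\N\q=0$. So the sum over
unoriented edges
\[
 w_\q=\sum_e e\otimes b(e)
\]
is a $G_\q$-invariant locally finite $1$-\emph{cycle}. Second, each $U(e)$
is the disjoint union of the sets attached to the $\N\q$ edges that
continue $e$. So there is a $G_\q$-invariant measure $\mu_\q:\CC_\q\to R$
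that gives each $U(e)$ mass $1/2$. Its total mass is $1$.

Now let $A$ be the ring of continuous functions
$\mathbb P^1(F_\q)\to F_\q$. For a point $z$ of $\mathbb P^1(F_\q)$, let
$L_z$ be the line of nilpotent elements of $V\otimes F_\q$ that kill $z$.
These lines form a $G_\q$-equivariant line subbundle $L$ of $V\otimes A$.
It is free because $\mathbb P^1(F_\q)$ is profinite. Choose a generator
$\ell$, and define a cocycle $j:G_\q\to A^\times$ by $g\ell=j(g)\ell$. For
a homomorphism $\chi_\q:F_\q^\times\to R$ we set
\[
 \langle\chi_\q\rangle=[\chi_\q\circ j]\in H^1(G_\q,\CC_\q).
\]
Here and below $G_\q$ is regarded as a discrete group.

For a vertex $v$, let $\nu(v)(z)$ be the valuation of $\ell(z)$ with
respect to the maximal order given by $v$. It increases by one when $v$
moves one step towards $z$. Hence $d\nu=b$, while
$g\nu-\nu=\ord_\q\circ j(g)$. With the appropriate sign in the
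identification $H^1_{G_\q}(\TT_\q,\CC_\q)=H^1(G_\q,\CC_\q)$, we therefore
have
\begin{equation}\label{busemann}
 \langle\ord_\q\rangle=[b].
\end{equation}

\subsection{The construction}
Let $Q=\{\q_1,\dots,\q_t\}$ and $\CC_Q=\bigotimes_{\q\in Q}\CC_\q$. Then
\[
 w=w_{\q_1}\times\dots\times w_{\q_t}\times[(\mathbb H^3)^r]
\]
is an invariant locally finite cycle of top degree on $Z_Q$. Together with
$\mu=\bigotimes\mu_\q$ it defines an integration map
\[
 I_Q:H^{3r+t}(\Gamma_Q,\CC_Q)\to R.
\]
In terms of an invariant triangulation, $I_Q$ sends an invariant cocycle
$y$ to
\[
 \sum_\sigma|G(F)_\sigma|^{-1}\mu\bigl(y(\sigma)\,w(\sigma)\bigr),
\]
where $\sigma$ runs over the finitely many orbits of top simplices. The sum
vanishes on coboundaries because $w$ is a cycle.

\begin{definition}
For $\chi=(\chi_\q)_{\q\in Q}$, the \emph{derived fundamental class}
$[Q,\chi]$ in $H_{3r}(\Gamma_Q,R)$ is defined by
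\[
 \langle y,[Q,\chi]\rangle
 =I_Q\bigl(\langle\chi_{\q_1}\rangle\cup\dots\cup
           \langle\chi_{\q_t}\rangle\cup y\bigr)
 \qquad\text{for all } y\in H^{3r}(\Gamma_Q,R).
\]
\end{definition}

This class is linear in each $\chi_\q$. It does not depend on the ordering
of $Q$, since a permutation changes $w$ and the cup product by the same
sign. For $Q=\emptyset$ it is the fundamental class of $Y$.

\begin{lemma}\label{ord}
If $\chi_\q=\ord_\q$ and $Q'=Q\setminus\{\q\}$, then $[Q,\chi]$ is the
image of $[Q',\chi]$.
\end{lemma}

\begin{proof}
We may assume that $\q=\q_1$. Write $Z_Q=\TT_\q\times Z'$, so that
$Z_{Q'}=\{\text{vertices}\}\times Z'$. By \eqref{busemann}, we must show
that $I_Q([b]\cup y)=I_{Q'}(y)$ for every $y$ in
$H^{3r+t-1}(\Gamma_Q,\CC_{Q'})$.

Integration along an edge $e$ contributes the factor $\mu_\q(b(e)^2)=1$.
So $I_Q([b]\cup y)$ is the integral of $y$ over
$\{\text{midpoints of edges}\}\times Z'$. The space
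$\{\text{oriented edges}\}\times Z'$ covers this space with degree $2$, and
covers $Z_{Q'}$ with degree $\N\q+1$. Its two maps to $Z_Q$ are
equivariantly homotopic. Hence $2I_Q([b]\cup y)=(\N\q+1)I_{Q'}(y)$, and
$\N\q+1=2$ is a unit of $R$.
\end{proof}

From now on $\chi$ denotes a family $(\chi_\q)_{\q\in\PP}$ with
$\chi_\q=\ord_\q$ outside a finite set $Q$. We say that $\chi$ is
\emph{supported} on $Q$, and we write $\ord$ for the family
$(\ord_\q)_{\q\in\PP}$.

\subsection{Statement of the main result}\label{statement}

\subsubsection{}
Each group in $\Gamma_Q$ preserves an $\OO_F[1/pQ]$-lattice in $V$. Its
equivariant Chern class $c_2$ \cite{Gro,So} lies in
$H^4(\Gamma_Q,R\Gamma(\OO_F[1/pQ],R(2)))$, and so induces a map
\[
 c:H_3(\Gamma_Q,R)\to H_Q .
\]
These maps are compatible as $Q$ grows. For $\varphi$ in $H^*$ we regard
$\varphi c$ as an element of $H^3(\Gamma_Q,R)$. Equivalently, $\varphi c$
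is the image of $c_2$ under the unique morphism
$R\Gamma(\OO_F[1/pQ],R(2))\to R[-1]$, in the derived category of
$R$-modules, that induces $\varphi$ on $H^1$. For
$\varphi=(\varphi_1,\dots,\varphi_r)$ in $(H^*)^r$ we define the Chern
number
\[
 \Phi(\chi;\varphi)
 =\langle\varphi_1c\cup\dots\cup\varphi_rc,\,[Q,\chi]\rangle\in R .
\]
By Lemma~\ref{ord}, it does not depend on the set $Q$ supporting $\chi$.

\subsubsection{}
We now define the arithmetic side. Let $\GG_Q$ be the Galois group of the
maximal extension of $F$ unramified outside $p$, $\infty$ and $Q$. By
\eqref{chern} we can fix a quasi-isomorphism
\[
 \iota:\bigl[\Z_p^r\oplus\Z_p^s\xrightarrow{\ d\ }\Z_p^s\bigr]
 \longrightarrow C^\bullet(\GG_\emptyset,\Z_p(2))
\]
from a complex in degrees $1$ and $2$ to the continuous cochain complex. We
choose it so that $d$ is zero on $\Z_p^r$, whose basis maps to
$\xi_1,\dots,\xi_r$, and so that on $\Z_p^s$ it is diagonal, divisible by
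$p$, and of determinant $p^a$.

By the localisation sequence, the quotient of $C^\bullet(\GG_Q,R(2))$ by
$C^\bullet(\GG_\emptyset,R(2))$ has trivial $H^0$, and the residues
identify its $H^1$ with $R^Q$. For each $\q$ in $\PP$ we can therefore
choose a cochain $z_\q$ in $C^1(\GG_{\{\q\}},R(2))$ that has residue $1$
and coboundary $\iota(\delta_\q)$, for some $\delta_\q$ in $R^s$. The map
$(x,y)\mapsto\iota(x)+\sum y_\q z_\q$ then identifies $H_Q$ with the kernel
of
\begin{equation}\label{presentation}
 \Delta:R^{r+s}\oplus R^Q\to R^s,\qquad
 \Delta(x,y)=dx+\sum_{\q\in Q}y_\q\delta_\q .
\end{equation}
Under this identification $\ord_\q^\flat$ is the coordinate $y_\q$.

Let $\chi$ be supported on $Q$. Extend the forms $\varphi_i$ and
$\chi_\q^\flat$ from $H_Q$ to $R^{r+s}\oplus R^Q$, and set
\[
 \Psi(\chi;\varphi)=\det\bigl(\varphi_1,\dots,\varphi_r,\
 \Delta_1,\dots,\Delta_s,\ (\chi_\q^\flat)_{\q\in Q}\bigr)\in R .
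\]
This is independent of the extensions, because the forms that vanish on
$H_Q$ are spanned by the components $\Delta_i$ of $\Delta$. It is
independent of $Q$, as one sees by expanding along a row $y_\q$. Finally,
$z_\q$ is unique up to $\iota(R^{r+s})$ and coboundaries, so changing it is
a change of basis of determinant one.

\begin{theorem}\label{main}
Let $F$ be any number field with a complex place, and $p$ an admissible
prime. Then the number $u$ in \eqref{defu} is $p$-integral, and for all
$n$, $\chi$ and $\varphi$ one has
\[
 \Phi(\chi;\varphi)=u\cdot\Psi(\chi;\varphi)\quad\text{in }\Z/p^n .
\]
\end{theorem}

\begin{example}
Suppose that $r=1$ and $p\nmid|K_2(\OO_F)|$. Then $H_{\{\q\}}$ is free on
$\xi_1$ and the class of $z_\q$, and the theorem states that
\[
 c([\{\q\},\chi])
 =u\cdot\bigl(\chi_\q^\flat(z_\q)\,\xi_1-\chi_\q^\flat(\xi_1)\,z_\q\bigr).
\]
So the residue of the derived class at $\q$ is, up to sign, the discrete
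logarithm at $\q$ of the class $u\xi_1$ of the orbifold.
\end{example}

\section{The proof of Theorem \ref{main}}\label{proofs}

We show that $\Phi$ and $\Psi$ satisfy the same linear relations, and that
these relations have only one solution up to a scalar.

\subsection{A local relation}

\begin{definition}\label{system}
A \emph{system} is an $R$-valued function $\Theta(\chi;\varphi)$ with the
following properties.
\begin{itemize}
\item[(S1)] It is linear in each $\chi_\q$ and each $\varphi_i$, and
alternating in the $\varphi_i$.
\item[(S2)] If $\chi$ is supported on $Q$, then it depends only on the
restrictions of the $\varphi_i$ to $H_Q$.
\item[(S3)] It vanishes if $\varphi_1=\chi_\q^\flat$ for some $\q$ in $\PP$.
\end{itemize}
\end{definition}

The function $\Psi$ is a system because it is a determinant. The function
$\Phi$ satisfies (S1) and (S2) by construction, since the classes
$\varphi_ic$ have odd degree and $p$ is odd. The geometric input to the
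proof is the remaining property.

\begin{proposition}\label{local}
The function $\Phi$ satisfies \textup{(S3)}.
\end{proposition}

\begin{proof}
Enlarge $Q$ so that it contains $\q$. We use the chosen root of unity to
drop Tate twists over $F_\q$. The modules $H^i(F_\q,R)$ are free, so the
class $c_2(V)$ in $H^4_{G_\q}(\Spec F_\q,R)$ has a K\"unneth component
\[
 x\in H^3(G_\q,R)\otimes F_\q^\times/p^n .
\]
By functoriality, $\chi_\q^\flat c$ is, up to sign, the pullback of
$\chi_\q(x)$ to $\Gamma_Q$. It therefore suffices to prove that
\begin{equation}\label{vanish}
 \langle\chi_\q\rangle\cup\chi_\q(x)=0\quad\text{in }H^4(G_\q,\CC_\q).
\end{equation}

We pull back to the ring $A$ of \S\ref{tree}. The space of connected
components of $\Spec A$ is the profinite set $\mathbb P^1(F_\q)$. The ring
of germs of continuous functions at one of its points is local with residue
field $F_\q$. It is henselian, because simple roots of polynomials vary
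continuously. Comparing stalks therefore shows that
$H^i(\Spec A,R)=\CC_\q\otimes H^i(F_\q,R)$. By the Leray--Hirsch theorem,
the cup product is an isomorphism of rings
\[
 H^*(G_\q,\CC_\q)\otimes H^*(F_\q,R)\cong H^*_{G_\q}(\Spec A,R).
\]

Over $A$ the bundle $V$ has the equivariant filtration
$L\subset L^\perp\subset V\otimes A$, with graded pieces $L$, $A$ and
$L^{-1}$. Hence $c_2(V)=-c_1(L)^2$. As $L$ is free with cocycle $j$, the
Kummer sequence shows that $c_1(L)=\tau\pm[j]$. Here $\tau$ lies in
$H^2(G_\q,\CC_\q)$, and $[j]$ is the class of $j$ in
$H^1(G_\q,\CC_\q)\otimes F_\q^\times/p^n$.

It follows that $x$ pulls back to $\pm2\tau\cup[j]$. So the image of
$\chi_\q(x)$ in $H^3(G_\q,\CC_\q)$ is $\pm2\tau\cup\langle\chi_\q\rangle$.
This proves \eqref{vanish}, because a class of degree one has square zero
when $p$ is odd.
\end{proof}

Write $\varphi'=(\varphi_2,\dots,\varphi_r)$. If $\chi$ and $\chi'$ differ
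only at $\q$, then polarising (S3) shows that every system satisfies
\begin{equation}\label{swap}
 \Theta(\chi;\chi_\q'^{\,\flat},\varphi')
 =-\Theta(\chi';\chi_\q^\flat,\varphi').
\end{equation}

\subsection{Selmer groups}
We set
\[
 S(\chi)=\{x\in H:\chi_\q^\flat(x)=0\text{ for all }\q\in\PP\},
 \qquad \Sb(\chi)=S(\chi)[p].
\]
If $\chi$ is supported on $Q$, then $S(\chi)$ lies in $H_Q$, and its
annihilator in $H_Q^*$ is spanned by the $\chi_\q^\flat$ with $\q$ in $Q$.
So, for any system, $\Theta(\chi;\varphi)$ depends only on the restrictions
of the $\varphi_i$ to $S(\chi)$.

By \eqref{presentation}, $S(\chi)$ is the kernel of a matrix with $r$ more
columns than rows. The values of $\Psi(\chi;\cdot)$ generate the ideal of
its maximal minors. The theory of elementary divisors thus gives a finite
module $T(\chi)$ such that
\begin{equation}\label{fitting}
 S(\chi)\cong R^r\oplus T(\chi),\qquad
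 \sum_\varphi R\cdot\Psi(\chi;\varphi)=|T(\chi)|\cdot R .
\end{equation}

We call $\chi$ \emph{primitive} if every $\chi_\q$ is surjective, and
\emph{core} if in addition $T(\chi)=0$. Suppose that $\chi$ is primitive.
Since $H^0(F,\F_p(2))=0$, the group $\Sb(\chi)$ is a Selmer group in
$H^1(F,\F_p(2))$. There is no condition above $p$. At $\q$ in $\PP$ the
condition is the line in $F_\q^\times/p$ killed by $\chi_\q$ modulo $p$,
and at all other primes the classes are unramified.

Let $S^\vee(\chi)\subset H^1(F,\F_p(-1))$ be the Selmer group for the
orthogonal conditions. The Greenberg--Wiles formula \cite[(8.7.9)]{NSW}
gives
\begin{equation}\label{wiles}
 \dim\Sb(\chi)-\dim S^\vee(\chi)=r.
\end{equation}
Indeed, the places above $p$ contribute $[F:\Q]$, because their completions
do not contain $\mu_p$. The infinite places contribute $-r_1-r$, and all
other terms vanish.

We shall also use the reciprocity law $\sum_v\langle x,\gamma\rangle_v=0$
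for $x$ in $H^1(F,\F_p(2))$ and $\gamma$ in $H^1(F,\F_p(-1))$. If $\el$ is
in $\PP$ and $\loc_\el\gamma$ is unramified and non-zero, then by local
duality $\langle x,\gamma\rangle_\el=0$ if and only if $x$ is unramified at
$\el$.

\begin{lemma}\label{cheb}
Let $W$ be a finite submodule of $H$, let $f$ be in $W^*$, and let $\gamma$
be a non-zero element of $H^1(F,\F_p(-1))$. Then there are infinitely many
$\el$ in $\PP$ such that
\begin{itemize}
\item[(i)] $W$ and $\gamma$ are unramified at $\el$, and
$\loc_\el\gamma\ne0$;
\item[(ii)] there is a homomorphism $f_\el:F_\el^\times\to R$, surjective
on the units, with $f_\el^\flat|_W=f$.
\end{itemize}
\end{lemma}

\begin{proof}
Set $E=F(\mu_{p^n})$. Let $D$ be the prime-to-$p$ part of $\Gal(E/F)$, and
$\omega$ its character on $\mu_{p^n}$. Since $|D|\ge4$, the characters $1$,
$\omega^2$ and $\omega^{-1}$ are distinct.

It follows that $H^1(E/F,R(2))$ and $H^1(E/F,\F_p(-1))$ vanish. So $W$ and
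$\gamma$ cut out extensions of $E$ with groups $\Hom(W,R(2))$ and
$\F_p(-1)$. These are linearly disjoint, as $D$ acts on the two groups
through different characters.

By Chebotarev's theorem, infinitely many primes $\el$ split in $E$ and have
a Frobenius element equal to $f$ in the first group (for a chosen basis of
$R(2)$) and non-zero in the second. Evaluation at Frobenius identifies
$R(2)$ with the unramified part of $H^1(F_\el,R(2))$, which is the image of
the units of $F_\el$. This gives $f_\el$.
\end{proof}

\begin{lemma}\label{cut}
Let $\chi$ be primitive, and let $\Xi\subset S(\chi)$ be free of rank $r$.
By changing $\chi$ at $\dim S^\vee(\chi)$ new primes one obtains a core
family $\chi'$ with $S(\chi')=\Xi$.
\end{lemma}

\begin{proof}
The submodule $\Xi$ is a direct summand. If $S^\vee(\chi)=0$, then
$S(\chi)=\Xi$ by \eqref{wiles}. Otherwise choose $\gamma\ne0$ in
$S^\vee(\chi)$, and choose $f$ in $S(\chi)^*$ that vanishes on $\Xi$ but
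not on $\Sb(\chi)$. Take a new prime $\el$ as in Lemma~\ref{cheb}, and
define $\chi'$ by replacing $\ord_\el$ with $f_\el$.

Then $\Xi\subset S(\chi')$. The reciprocity law for $\gamma$ shows that
every element of $\Sb(\chi')$ is unramified at $\el$. Hence
$\Sb(\chi')=\Sb(\chi)\cap\ker f$. By \eqref{wiles}, the dimension of
$S^\vee$ has dropped by one, and we conclude by induction.
\end{proof}

In particular, core families exist: take $\chi=\ord$ and $\Xi=K_3(F)/p^n$.

\subsection{Uniqueness of systems}\label{rigidity}

\begin{proposition}\label{unique}
Let $\Theta$ be a system. If $\Theta(\chi;\cdot)=0$ for one core family
$\chi$, then $\Theta=0$.
\end{proposition}

\begin{proof}
If $\Theta\ne0$, then some non-zero multiple of it is killed by $p$. So we
may assume that $p\Theta=0$. Then $\Theta(\chi;\varphi)$ depends only on
$\chi$ modulo $p$ and on the restrictions of the $\varphi_i$ to
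$\Sb(\chi)$. Call $\chi$ \emph{null} if $\Theta(\chi;\cdot)=0$. By (S1), it
suffices to show that every primitive family is null.

\smallskip
\emph{Step 1: a primitive family $\chi$ that is not core is null.}
Choose $\gamma\ne0$ in $S^\vee(\chi)$. Given $\varphi$, apply
Lemma~\ref{cheb} to $W=S(\chi)$ and $f=\varphi_1|_W$ to get a new prime
$\el$. Define $\chi'$ by replacing $\ord_\el$ with $f_\el$. By
\eqref{swap},
\[
 \Theta(\chi;\varphi)=\Theta(\chi;f_\el^\flat,\varphi')
 =-\Theta(\chi';\ord_\el^\flat,\varphi').
\]
The reciprocity law for $\gamma$ shows that $\ord_\el^\flat$ vanishes on
$\Sb(\chi')$. So the last term is zero.

\smallskip
\emph{Step 2: let $\chi$ be core with $\loc_\q\Sb(\chi)\ne0$, and let
$\chi'$ be a primitive family that differs from $\chi$ only at $\q$. Then
$\chi'$ is core, and it is null if and only if $\chi$ is.}

This is clear if $\chi_\q$ and $\chi_\q'$ are proportional modulo $p$.
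Otherwise $\chi_\q'^{\,\flat}$ is non-zero on $\Sb(\chi)$. Let $M$ be the
Selmer group obtained from $\Sb(\chi)$ by dropping the condition at $\q$,
so that $\dim M\le r+1$. Now $\Sb(\chi')$ is a proper subspace of $M$, of
dimension at least $r$ by \eqref{wiles}. Hence $\dim M=r+1$, and
$\Sb(\chi)$ and $\Sb(\chi')$ are distinct hyperplanes of $M$. In
particular, $\chi'$ is core and
\begin{equation}\label{newclass}
 \chi_\q^\flat\text{ is non-zero on }\Sb(\chi').
\end{equation}
Choose $\varphi'$ restricting to a basis of the dual of
$\Sb(\chi)\cap\Sb(\chi')$. Then $(\chi_\q'^{\,\flat},\varphi')$ gives a
basis of $\Sb(\chi)^*$, and $(\chi_\q^\flat,\varphi')$ gives a basis of
$\Sb(\chi')^*$. The claim now follows from \eqref{swap}.

\smallskip
\emph{Step 3: if $\chi$ and $\chi'$ are core, then one is null if and only
if the other is.}
We use induction on the number of primes at which they differ. Let $\q$ be
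such a prime. If $\loc_\q\Sb(\chi)\ne0$, then Step~2 allows us to replace
$\chi_\q$ with $\chi_\q'$, and we are done.

Suppose instead that $\loc_\q\Sb(\chi)=0$. Imposing the zero condition at
$\q$ then leaves $\Sb(\chi)$ unchanged, but lowers the right hand side of
\eqref{wiles} by one. So there is a class $\gamma\ne0$ that satisfies the
conditions defining $S^\vee(\chi)$ away from $\q$. Choose a linear form $f$
on $W=\Sb(\chi)+\Sb(\chi')$ that is non-zero on both summands. Take $\el$
as in Lemma~\ref{cheb}, outside the supports of both families.

Replace $\ord_\el$ with $f_\el$ in both families. By Step~2 they remain
core, and whether each is null does not change. Nor does the set of primes
at which they differ. By \eqref{newclass}, the new group $\Sb(\chi)$
contains a class $x$ that ramifies at $\el$. The reciprocity law gives
\[
 \langle x,\gamma\rangle_\q=-\langle x,\gamma\rangle_\el\ne0 .
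\]
So now $\loc_\q\Sb(\chi)\ne0$, which is the case already treated.
\end{proof}

\subsection{Completion of the proof}
Choose a core family $\chi$. Both $\Phi(\chi;\cdot)$ and $\Psi(\chi;\cdot)$
are alternating $r$-forms on the free module $S(\chi)^*$ of rank $r$. By
\eqref{fitting}, the second generates the module of such forms. So
Propositions~\ref{local} and~\ref{unique} give a unique $\lambda_n$ in
$\Z/p^n$ such that
\[
 \Phi=\lambda_n\Psi .
\]

To find $\lambda_n$, take $\chi=\ord$ and let $\varphi_1,\dots,\varphi_r$
be the first $r$ coordinates in \eqref{presentation}. Then
$\Psi(\ord;\varphi)=p^a$. On the other hand, $\varphi_i$ is induced by a
morphism $R\Gamma(\OO_F[1/p],\Z_p(2))\to\Z_p[-1]$. So $\varphi_ic$ lifts to
$H^3(\Gamma_\emptyset,\Z_p)$. The first map in \eqref{chern} is $c_2$
composed with the Hurewicz map, so this lift induces $e_i\circ h$ on
$H_3(\Gamma_\emptyset,\Z)$. Hence $\Phi(\ord;\varphi)=m$, and
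\[
 \lambda_np^a\equiv m\pmod{p^n}.
\]
Taking $n\ge a$ shows that $u$ is $p$-integral and that
$\lambda_n\equiv u\bmod p^{n-a}$.

It remains to show that $\lambda_{n+a}$ reduces to $\lambda_n$. Working
modulo $p^{n+a}$, choose $\chi$, supported on a set $Q$, and $\varphi$ such
that $\Psi(\chi;\varphi)$ is a unit. Then the map \eqref{presentation} is
surjective. So $H_Q$ is free, and its reduction modulo $p^n$ is the group
$H_Q$ for $\Z/p^n$. We can therefore reduce both $\chi$ and $\varphi$. The
constructions of $\Phi$ and $\Psi$ commute with this reduction, and the
value of $\Psi$ remains a unit. Hence
$\lambda_n\equiv\lambda_{n+a}\equiv u\bmod p^n$. This proves
Theorem~\ref{main}.\qed

\begin{remark}
Fix, for each $\q$, a character $f_\q$ that is surjective on the units. A
system is determined by its values at the families in which each $\chi_\q$
is $f_\q$ or $\ord_\q$. In the language of \cite{MR04,MR16}, property (S3)
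is then the transverse condition, and \eqref{swap} is the finite--singular
relation. In this sense $\Phi$ is a Kolyvagin system of rank $r$ for
$\Z_p(2)$, whose leading term is given by Lemma~\ref{volume}.
\end{remark}

\section{Finding generators of $K_3(F)$ and $K_2(\OO_F)$}\label{generators}

By a \emph{derived $3$-cycle} we mean a class
\[
 z=(\varphi_2c\cup\dots\cup\varphi_rc)\cap[Q,\chi]\in H_3(\Gamma_Q,R).
\]
If $r=1$, this is simply $[Q,\chi]$. By Theorem~\ref{main}, its Chern class
$c(z)$ in $H_Q$ is determined by
\begin{equation}\label{cz}
 \varphi_1(c(z))=\pm u\,\Psi(\chi;\varphi_1,\varphi')
 \qquad\text{for all }\varphi_1\in H_Q^*,
\end{equation}
where the sign depends only on $r$.

\begin{theorem}\label{gen}
Let $F$ be any number field with a complex place, $p$ an admissible prime
and $n\ge1$. Then the following hold.
\begin{itemize}
\item[(i)] The Chern classes of the derived $3$-cycles generate exactly
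$u\cdot H$.
\item[(ii)] There is a single class $[Q,\chi]$, with $|Q|=s$, whose derived
$3$-cycles have Chern classes generating exactly $u\cdot K_3(F)/p^n$.
\item[(iii)] If $|Q|<s$, then the Chern class of every derived $3$-cycle of
$[Q,\chi]$ has order less than $p^n$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose first that $\chi$ is core, and let $x_1,\dots,x_r$ be a basis of
$S(\chi)$. By \eqref{fitting}, there is a unit $\epsilon$ such that
$\Psi(\chi;\varphi)=\epsilon\det(\varphi_i(x_j))$. It follows from
\eqref{cz} that each $c(z)$ lies in $u\cdot S(\chi)$. Letting $\varphi'$
consist of all but one element of the dual basis gives each of the classes
$\pm u\epsilon x_i$. So the derived $3$-cycles of $[Q,\chi]$ give exactly
$u\cdot S(\chi)$.

Since $d$ is divisible by $p$, we have $\dim H_\emptyset[p]=r+s$. Hence
$\dim S^\vee(\ord)=s$ by \eqref{wiles}. Claim (ii) now follows by applying
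Lemma~\ref{cut} to $\ord$ and $\Xi=K_3(F)/p^n$.

We turn to (i). Every $c(z)$ lies in $u\cdot H$ by \eqref{cz}. Conversely,
$H_Q$ is free whenever $Q$ supports a core family, because
\eqref{presentation} is then surjective. So $H$ is generated by elements
$x$ of order $p^n$. Every element of $R^2$ is killed by a surjective linear
form, so such an $x$ lies in $S(\chi)$ for some primitive $\chi$. By
\eqref{fitting}, it lies in a free submodule $\Xi$ of $S(\chi)$ of rank
$r$. Lemma~\ref{cut} and the first paragraph then show that $ux$ is a
linear combination of classes $c(z)$.

Finally, suppose that $\chi$ is supported on a set $Q$ with $|Q|<s$. Then
$\Sb(\chi)\cap H_\emptyset$ has dimension at least $r+s-|Q|>r$, so that
$T(\chi)\ne0$. By \eqref{fitting} and \eqref{cz}, every linear form sends
$c(z)$ into $pR$. This proves (iii).
\end{proof}

The isomorphisms \eqref{chern} give an exact sequence
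\[
 0\to K_3(F)/p^n\to H_\emptyset\to K_2(\OO_F)[p^n]\to0 .
\]
So, if $u$ is a unit and $n\ge a$, then Theorem~\ref{gen}(i) also gives
generators of the $p$-part of $K_2(\OO_F)$.

\begin{corollary}\label{equiv}
For an admissible prime $p$ the following are equivalent.
\begin{itemize}
\item[(i)] The $p$-part of \eqref{lich} holds.
\item[(ii)] For $n=1$, some Chern number $\Phi(\chi;\varphi)$ is non-zero.
\item[(iii)] For every $n$, the Chern classes of the derived $3$-cycles
generate $H$.
\item[(iv)] For every $n$, the derived $3$-cycles of a single class
$[Q,\chi]$ with $|Q|=s$ give a basis of $K_3(F)/p^n$.
\end{itemize}
All of them hold if $F$ is an imaginary abelian field.
\end{corollary}

\begin{proof}
By Lemma~\ref{volume} and Theorems~\ref{main} and~\ref{gen}, each statement
is equivalent to $u$ being a $p$-adic unit. For abelian $F$, statement (i)
is known \cite[\S2.1]{BJGRY}.
\end{proof}

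Theorem~\ref{intro} follows by applying Corollary~\ref{equiv} and
Theorem~\ref{gen}(iii) with $F=k$, so that $r=1$.

\end{document}
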